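# All-Loop Static Contributions to the Gravitational Interaction Potential of Point Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum to all loop orders the static diagrams of the harmonic-gauge effective action in which every scalar line connects two different masses. The result is a closed formula for any number of collinear masses, any mass ratios and any gauge parameter. For two oppositely charged extremal black holes the same method gives the entire static potential, to all orders in Newton's constant. For $N$ collinear neutral masses we include the remaining diagrams by effective field theory matching and obtain the complete static potential through the seventh post-Newtonian order.

## 1 Introduction

Gravitational wave observations [1] call for increasingly precise predictions for compact binaries. In the post-Newtonian (PN) approximation [2], these can be obtained from Feynman diagrams with effective field theory methods [3,4]. At each order the static terms require the largest number of loops.

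The static two-body potential was computed at 4PN in [5,6], at 5PN by Blümlein, Maier and Marquard [7] and in [8], at 6PN and 7PN in [9,10], and through $G_N^{12}$ in [11]. Closed forms to all orders in $G_N$ are known at first [11,12] and second [13,14] order in the mass ratio, also as functions of the gauge parameter $\lambda$. The strongest result is that of Liu, Ma, Wang and Zhang [15]. For two neutral masses at $\lambda=1$ they give a recursion for all coefficients, evaluate it through $G_N^{36}$, and represent each fixed order in the mass ratio by nested integrals. For more than two masses, complete analytic results are available at 2PN [16].

In this letter we obtain three results beyond this work, in the gauge and regularization of [7] and for general $\lambda$.

1. We sum an infinite class of diagrams which reaches every order in the mass ratio, Eqs. (21) and (22). Its four-loop members are the three diagrams in which Damour and Jaranowski found the cancellation of $\pi^2$ [6].
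2. For two oppositely charged extremal black holes we sum all diagrams, Eq. (23). To our knowledge this is the first non-vanishing static potential known in closed form in the standard harmonic gauge at arbitrary mass ratio.
3. We give the complete static potential of $N$ collinear neutral masses through 7PN, Eq. (27).

The first two results are derived without perturbative input. The third uses four constants fixed by published two-body coefficients. We do not sum the full series for two neutral masses, whose individual coefficients at $\lambda=1$ are already determined by [15].

Section 2 sets up the field equations and Section 3 solves them. Section 4 contains the potentials and the comparison with the literature.

## 2 Basic Formalism

We set $G_N=c=1$ and work in $d=3-2\varepsilon$ space dimensions. For a static metric
$$ds^2=-e^{2\phi}dt^2+e^{-2\phi/(d-2)}\gamma_{ij}dx^idx^j$$
the Einstein–Hilbert, gauge-fixing and point-particle actions give the energy [4,11]
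$$E=\frac1{16\pi}\int d^dx\sqrt\gamma\Big[-\mathcal R+\frac{c_d}2|\nabla\phi|^2+\frac1{2\lambda}\gamma_{ij}\Gamma^i\Gamma^j\Big]+\sum_a m_ae^{\phi(\mathbf x_a)} .\tag{1}$$
Here $c_d=2(d-1)/(d-2)$, $\Gamma^i=-\Delta_\gamma x^i$, and $\mathcal R$ is the curvature scalar of $\gamma$. The standard gauge is $\lambda=1$. The potential $V=-\mathcal L^S$ is the stationary value of $E-\sum_am_a$. The masses lie on the third axis at $Z_1<\dots<Z_N$, with separations $r_j=Z_{j+1}-Z_j$.

Let $W$ be the stationary energy when $m_ae^{\phi}$ is replaced by the linear source $J_a\phi$. Then [8,10,11]
$$V=\mathop{\rm ext}_{J}\Big\{W+\sum_a\Big[J_a-m_a-J_a\ln\frac{J_a}{m_a}\Big]\Big\},\tag{2}$$
where "ext" denotes the value at the perturbative stationary point. It therefore suffices to compute $W$.

The bulk energy is quadratic in $\phi$. The scalar propagators of a diagram for $W$ thus form unbroken lines, each beginning and ending on a mass. A line from $a$ to $b$ carries the weight $g_{ab}=J_aJ_b$. We call it *crossing* if $a\ne b$ and *returning* if $a=b$. A diagram with $n$ lines has $2n-2$ loops.

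We treat the $g_{ab}$ as independent by giving $\phi$ several components, as in scalar–tensor theory [17]. The sum of the diagrams with crossing lines only is then
$$W^\times=W\big|_{g_{aa}=0}.$$

Following [13–15], we introduce a multiplier $B_k$ and regard the coordinates $x^k$ as scalar fields $X^k$. The gauge-fixing term in (1) is equivalent to
$$\nabla B_k\cdot\nabla X^k-\frac\lambda2\,|B_k\nabla X^k|^2 .\tag{3}$$
For collinear masses we may take $B_1=B_2=0$, and we write $B=B_3$, $Z=X^3$. In $d=3$ we use Weyl coordinates [18],
$$\gamma=e^{2k}(d\rho^2+dz^2)+\rho^2d\varphi^2 .$$
Axisymmetric scalars then obey their flat-space equations. Away from the masses these are $\Delta\phi=0$ and
$$\Delta Z=-\lambda B|\nabla Z|^2,\qquad \nabla\cdot(\nabla B-\lambda B^2\nabla Z)=0 .\tag{4}$$
The Einstein equations read
$$\mathcal R_{ij}=T_{ij}=2\partial_i\phi\,\partial_j\phi+\partial_{(i}B\,\partial_{j)}Z-\frac\lambda2B^2\partial_iZ\,\partial_jZ .$$
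Given the scalar equations, they reduce to
$$Dk=-\frac{i\rho}2\,T(D,D),\qquad D=\partial_z+i\partial_\rho .\tag{5}$$
The axis is regular where $k=0$. The transverse coordinates do not act back on the other fields and satisfy
$$\Delta_\gamma X^\alpha=-\lambda B\,\gamma^{ij}\partial_iZ\,\partial_jX^\alpha,\qquad\alpha=1,2.\tag{6}$$

In Weyl coordinates the masses sit at $z=z_a$. We write $R_{ab}=|z_a-z_b|$, $R_j=z_{j+1}-z_j$ and $\varrho_a=\sqrt{\rho^2+(z-z_a)^2}$. Segment $j$ of the axis lies between $z_j$ and $z_{j+1}$; the outer segments are $j=0$ and $j=N$.

## 3 Summing the diagrams contributing to the potential

### 3.1 The gauge-fixing sector

Equations (4) form an $SL(2,\mathbb R)$ sigma model, which is solved recursively in [15]. The solutions we need can instead be found from a linear equation. They are soliton solutions of the Ernst equation [19], and similar piecewise linear axis data occur for gravitational instantons [20].

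Let $u$ obey $u_{\rho\rho}+u_{zz}=u_\rho/\rho$. We show that
$$Z=u,\qquad B=-\frac{2u_\rho}{\lambda\rho|\nabla u|^2}\tag{7}$$
solves (4), and that it contributes $\lambda^{-1}\ln|\nabla u|$ to $k$.

The first equation in (4) holds because $\Delta u=2u_\rho/\rho$. Put $p=Du$ and $\omega=\lambda B$. Then
$$i\rho\,\omega=\frac1p-\frac1{\bar p},\qquad D\bar p=-\frac\omega2|p|^2,\qquad i\rho\,D\omega=\omega-\frac{Dp}{p^2}-\frac{\omega p}{2\bar p},$$
where the third identity follows by applying $D$ to the first. Substitution gives
$$i\rho\,(D\omega-\omega^2p)=D\Big(\frac1p+\frac1{\bar p}\Big),\qquad-\frac{i\rho}2\Big(p\,D\omega-\frac12\omega^2p^2\Big)=D\ln|p| .\tag{8}$$
The second relation is the statement about $k$. The first says that $\mathbf j=\nabla\omega-\omega^2\nabla u$ satisfies $\rho j_z=\Psi_\rho$ and $\rho j_\rho=-\Psi_z$, with $\Psi=2u_z/|\nabla u|^2$. Hence $\mathbf j$ is conserved, which is the second equation in (4).

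The functions $1$, $z$ and $\varrho_a$ solve the linear equation. Any combination of them is linear on each axis segment, with some slope $s_j$. The flux of $\mathbf j$ out of $z_a$ is $4\pi(1/s_{a-1}-1/s_a)$. This is the flux produced by a term $f_aZ(\mathbf x_a)$ in the energy, with
$$4\lambda f_a=\frac1{s_{a-1}}-\frac1{s_a}.\tag{9}$$

For the harmonic coordinate we take
$$Z=z+\sum_ac_a\varrho_a,\qquad c_a=\frac{s_a-s_{a-1}}2,\qquad s_0=s_N=1 .\tag{10}$$
Its slope on segment $j$ is $s_j$, so that $r_j=s_jR_j$. Suppose the matter fields contribute $-4F_j$ to $k$ on that segment. Then the axis is regular precisely when
$$r_j=R_j\,e^{4\lambda F_j}.\tag{11}$$

### 3.2 Crossing lines

Write $\phi=\sum_aJ_a\psi_a$, where in $d=3$
$$\partial_i(\sqrt\gamma\gamma^{ij}\partial_j\psi_a)=4\pi\delta(\mathbf x-\mathbf x_a).$$
For $g_{aa}=0$, eliminating $\phi$ leaves $\sum_{a<b}g_{ab}\psi_a(\mathbf x_b)$ in the energy. Stationarity in $\gamma$ gives
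$$\frac{\partial W^\times}{\partial g_{ab}}=\psi_a(\mathbf x_b).\tag{12}$$

We first show that these diagrams need no regulator. Let $h_{ij}=\gamma_{ij}-\delta_{ij}$, and let $\varrho$ be the distance from $\mathbf x_a$. At every order in the $g_{ab}$ and for every small $\zeta>0$,
$$h=O(\varrho^{-\zeta}),\qquad\psi_a=O(\varrho^{-1-\zeta}),\qquad\partial\psi_b=O(\varrho^{-\zeta})\quad(b\neq a).\tag{13}$$
At infinity all fields are $O(|\mathbf x|^{-1+\zeta})$. Each further derivative lowers the exponents by one.

The bounds follow by induction on the order.

- The source of $h$ consists of powers of $h$ multiplying $\partial h\,\partial h$, $\partial\partial h$, or $\partial\psi_b\,\partial\psi_c$ with $b\ne c$. All these terms are $O(\varrho^{-2-\zeta})$. The non-integrable product $\partial\psi_a\partial\psi_a$ is absent.
- The nonlinear source of $\psi_a$ is the divergence of a vector field which is $O(\varrho^{-2-\zeta})$ at $\mathbf x_a$ and $O(\varrho^{-\zeta})$ at the other masses.
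- At infinity all sources are $O(|\mathbf x|^{-4+\zeta})$.

With the divergence moved onto the propagator, all convolutions converge absolutely and reproduce (13). At each order this holds uniformly for $d$ near 3, so the limit $\varepsilon\to0$ may be taken under the integrals.

The bounds also determine the solution uniquely. At the lowest order where two solutions differ, their difference obeys the free equations away from the masses. Its singularities are removable, by (13) and the fixed flux of $\psi_a$. Since it decays at infinity, it vanishes. It is therefore enough to construct one three-dimensional solution satisfying (13).

In Weyl coordinates take $\psi_a=-1/\varrho_a$. Integrating (5) gives the Chazy–Curzon expression [18] without its self terms,
$$k_{\rm matter}=2\sum_{a<b}\frac{g_{ab}}{R_{ab}^2}\big(\nabla\varrho_a\cdot\nabla\varrho_b-1\big),\qquad F_j=\sum_{a\le j<b}\frac{g_{ab}}{R_{ab}^2}.\tag{14}$$
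We complete the solution by (7), (10) and (11). Then $k=k_{\rm matter}+\lambda^{-1}\ln|\nabla Z|$ vanishes on every segment. Order by order, the metric is bounded at the masses and smooth elsewhere.

Next we solve (6) iteratively, starting from $(\rho\cos\varphi,\rho\sin\varphi)$. The sources are $O(\varrho^{-1-\zeta})$ at the masses and $O(|\mathbf x|^{-2+\zeta})$ at infinity. They have no monopole part, being proportional to $\cos\varphi$ or $\sin\varphi$. The corrections to $X^\alpha$ therefore vanish on the axis, and their gradients are $O(\varrho^{-\zeta})$ at the masses and $O(|\mathbf x|^{-1+\zeta})$ at infinity. The gradient of $Z-z$ obeys the same bounds.

In the coordinates $\mathbf x=(X^1,X^2,Z)$ the fields thus satisfy (13) and the equations following from (1). By uniqueness they are the sum of the diagrams, and (12) becomes
$$\frac{\partial W^\times}{\partial g_{ab}}=-\frac1{R_{ab}},\tag{15}$$
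with $R_{ab}$ determined by (11) and (14).

### 3.3 Extremal black holes

We now add $-2(\partial\vartheta)^2-e^{-2\eta\vartheta}F_{\mu\nu}F^{\mu\nu}$ to the Einstein–Hilbert Lagrangian, with a dilaton $\vartheta$ and arbitrary coupling $\eta$. Two extremal black holes of opposite charge are described by masses $m_ae^{\eta\vartheta}$ and charges $q_1=\sqrt\kappa\,m_1$, $q_2=-\sqrt\kappa\,m_2$. Here $\kappa=\eta^2+4/c_d$, which is $1+\eta^2$ in three dimensions. Einstein–Maxwell theory has $\kappa=1$.

Only the combination $\chi=\phi+\eta\vartheta$ and the electrostatic potential $A$ are sourced. With $U_\pm=e^\chi\pm\sqrt\kappa A$, the matter energy is
$$\frac1{2\pi\kappa}\int d^dx\sqrt\gamma\,\frac{\nabla U_+\cdot\nabla U_-}{(U_++U_-)^2}+m_1U_+(\mathbf x_1)+m_2U_-(\mathbf x_2).\tag{16}$$

The regulator can again be removed. Near $\mathbf x_1$ we use the variables $U_+$ and $H=e^{-\chi}$; dimensional regularization is insensitive to such local changes of variables [22]. The equations become
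$$\Delta_\gamma U_+=H|\nabla U_+|^2,\qquad\nabla\cdot(\nabla H+H^2\nabla U_+)=-4\pi\kappa m_1\delta_{\mathbf x_1}.$$
The induction of Section 3.2 applies with $H$ in the role of $\psi_a$ and $U_+$ in that of $\psi_b$. Indeed, the new terms obey $H|\nabla U_+|^2=O(\varrho^{-1-\zeta})$, while $H^2\partial U_+$ and $H^2\partial U_+\partial U_+$ are $O(\varrho^{-2-\zeta})$. Near $\mathbf x_2$ we use $U_-$ and $H$ in the same way.

To find the solution, put $u=Z$ and $v=Z+2/(\lambda B)$ in (3). It becomes $-(2/\lambda)\nabla u\cdot\nabla v/(u-v)^2$. The bulk term of (16) has this form with $\lambda\to\kappa/4$, under the substitution
$$U_+=\frac{u-1}{u+1},\qquad U_-=\frac{1-v}{1+v}.$$
We apply (7) with two parameters $t_1,t_2$, their product $\tau=t_1t_2$, and $R=R_{12}$:
$$u=\frac{\varrho_2+\tau\varrho_1}{t_2R},\qquad v=u-\frac{\rho|\nabla u|^2}{u_\rho}=\frac{t_1R}{\varrho_1+\tau\varrho_2}.\tag{17}$$
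These are the matter fields of the dihole solutions [21]. They give
$$H=\frac{(\varrho_1+\tau\varrho_2+t_1R)(\varrho_2+\tau\varrho_1+t_2R)}{\varrho_1\varrho_2\,(1+\tau^2+2\tau\nabla\varrho_1\cdot\nabla\varrho_2)}.$$
At every order in the $t_a$, $H$ is $O(1/\varrho)$ at the masses, $\nabla U_+$ is bounded at $\mathbf x_1$, and $\nabla U_-$ is bounded at $\mathbf x_2$, as required.

At $\mathbf x_1$ we have $u=1/t_2$. The source $m_1U_+$ acts there as $fu$, with $f=m_1\,dU_+/du=2m_1t_2^2/(1+t_2)^2$. The slopes of $u$ below and above $z_1$ are $-(1+\tau)/(t_2R)$ and $-(1-\tau)/(t_2R)$. Equation (9), with $\lambda\to\kappa/4$, and the contribution $(4/\kappa)\ln|\nabla u|$ to $k$ then give
$$\kappa m_1=\frac{R\,t_1(1+t_2)^2}{1-\tau^2},\qquad F=\frac1\kappa\ln\frac{1+\tau}{1-\tau},\qquad\frac{\partial V}{\partial m_1}=U_+(\mathbf x_1)-1=-\frac{2t_2}{1+t_2}.\tag{18}$$
The same relations hold with $1\leftrightarrow2$. The gauge-fixing sector is completed as in Section 3.2, so $r=Re^{4\lambda F}$.

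### 3.4 Returning lines

For neutral masses, returning lines produce divergent integrals, and dimensional regularization leaves finite remainders localized at the masses [13–15]. We include them by the standard effective field theory argument that a change of regulator changes only local couplings [3]. Thus we work in flat Weyl space, drop self-energies, and allow local operators $\mathcal O_a$:
$$\frac1{16\pi}\int d^3y\Big[2|\nabla\phi|^2+\nabla B\cdot\nabla Z-\frac\lambda2B^2|\nabla Z|^2\Big]+\sum_a\big[J_a\phi+f_a(Z-Z_a)+\mathcal O_a\big]_{z=z_a}.$$
This is extremized over the fields, the $f_a$ and the $z_a$. By (5), stationarity in $z_a$ states that $k$ does not jump across a mass.

For $\mathcal O_a=0$ and fixed $z_a$, the solution is (10) with $s_j=r_j/R_j$. The energy $S$ of the $(B,Z)$ sector vanishes at $r_j=R_j$. By (9) it obeys $\partial S/\partial r_j=\sum_{a\le j}f_a=(1-1/s_j)/(4\lambda)$. Hence
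$$S(r,R)=\frac1{4\lambda}\sum_{j=1}^{N-1}\Big[r_j-R_j-R_j\ln\frac{r_j}{R_j}\Big].\tag{19}$$

An operator is a product of $J^pf^q$ with axial derivatives of the fields. The fields are taken as finite parts on the axis, averaged over the two sides of the mass. If an operator contains $n_\phi$ factors $\phi$ and $n_B$ factors $B$, it obeys the following rules.

- By dimensional analysis it has $p+q-1$ derivatives. This number is even by reflection symmetry.
- By the shift symmetries, every $\phi$ and every $Z$ is differentiated.
- By the scaling $Z\to cZ$, $(B,f)\to(B,f)/c$, it has $q+n_B$ factors $Z$.
- By the symmetry $(\phi,J)\to(-\phi,-J)$, the number $p+n_\phi$ is even.
- A power $\lambda^n$ requires $q+n_B\ge n+1$. Each $\lambda$-vertex has two $B$ legs, and $B$ propagates only into $Z$, so a tree with $n$ such vertices has at least $n+1$ external $B$ legs.

In powers of the sources, $J$ and $\phi$ are of first order. The quantities $f$, $B$, $Z_{zz}$ and the higher derivatives of $Z$ are of second order. The 7PN potential requires $W$ through eighth order.

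*Operators independent of $\lambda$.* At $\lambda=0$ the fields $\Phi=(\phi,B,Z)$ are free and have an $O(2,1)$ symmetry with invariant $\Phi\cdot\Phi=\phi^2+BZ/2$. The source is a vector $Q$ with $Q\cdot\Phi=J\phi+fZ$ and $Q^2=J^2$. The operators are products of scalar products, each of at least second order, and contain an odd number of fields.

The linear ones are fixed by the Schwarzschild solution, whose Weyl potential is that of a uniform rod [18]. They replace $Q\cdot\Phi$ by its average over $[z_a-J_a,z_a+J_a]$. Operators containing the force $Q\cdot\Phi_z$ are removed by a shift of $z_a$. Through eighth order a single nonlinear operator remains, $J^4(Q\cdot\Phi_{zz})(\Phi_z\cdot\Phi_z)$.

*Operators depending on $\lambda$.* These have $q+n_B\ge2$, so $p+n_\phi\le4$. Counting derivatives gives $p-1\ge n_\phi+n_B$, with $p+q$ odd. Through eighth order this leaves
$$(p,n_\phi,q,n_B)=(2,0,1,1),\ (4,0,1,1),\ (3,1,2,0),$$
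with one operator in each case.

Apart from the rod averages we therefore have
$$\mathcal O=\beta_0J^4(Q\cdot\Phi_{zz})(\Phi_z\cdot\Phi_z)+\lambda Z_z^2\big[\beta_1J^2fB+\beta_2J^4fB_{zz}+\beta_3J^3f^2\phi_{zz}\big].\tag{20}$$
The four constants are independent of $\lambda$, of $N$ and of the positions.

The operators (20) start at sixth order and may be evaluated on the unperturbed solution. There, by (7), the finite part of $\lambda BZ_z^2$ at $z_a$ is $-2\sum_{b\neq a}c_b/R_{ab}$. The corrections from averaging $fZ$ vanish on this solution, since $Z$ is linear on the axis.

In second-order perturbation theory only one term survives through eighth order. The rod average at mass $b$ spreads the source of $B$, and so replaces $1/R_{ab}$ in the $\beta_1$ term by $1/R_{ab}+J_b^2/(3R_{ab}^3)$. The other candidates involve the free $BB$ propagator, which is zero, or higher axial derivatives of the free $ZZ$ propagator $\propto|z-z'|$, which vanish at separated points. The shifts of $z_a$ and $f_a$ induced by (20) contribute at tenth order.

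## 4 Results

**Crossing diagrams.** Their sum to all loop orders is
$$\boxed{\;W^\times=\mathop{\rm ext}_{R_j}\Big\{-\sum_{a<b}\frac{J_aJ_b}{R_{ab}}+\frac1{4\lambda}\sum_{j=1}^{N-1}\Big[r_j-R_j-R_j\ln\frac{r_j}{R_j}\Big]\Big\}\;}\tag{21}$$
To see this, restore $g_{ab}$ for $J_aJ_b$. The stationarity conditions are (11), the derivatives with respect to $g_{ab}$ are (15), and the expression vanishes for $g_{ab}=0$.

For two masses put $T=8\lambda J_1J_2/R^2$. Equation (11) becomes $Te^{-T}=8\lambda J_1J_2/r^2$, which defines a Lambert function. Lagrange inversion in (15) gives
$$W^\times=\frac r{4\lambda}\big[1-(1+T)e^{-T/2}\big]=-r\sum_{n=1}^\infty\frac{4\,(8n-4)^{n-2}}{n!}\,\lambda^{n-1}\Big(\frac{J_1J_2}{r^2}\Big)^n.\tag{22}$$
The series converges for $r^2>8e|\lambda J_1J_2|$. Its first coefficients at $\lambda=1$ are:

| PN order (loops) | 0 | 2 | 4 | 6 | 8 | 10 |
|---|---|---|---|---|---|---|
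| coefficient of $(J_1J_2)^n/r^{2n-1}$ in $-W^\times$ | $1$ | $2$ | $40/3$ | $392/3$ | $7776/5$ | $937024/45$ |

At four loops the crossing diagrams are the three computed in [5,6]. Their values $32-2\pi^2$, $64-6\pi^2$ and $8\pi^2-248/3$ add up to $40/3$. Equation (22) shows that the transcendental constants cancel within this class at every loop order.

**Extremal black holes.** The complete static potential is
$$\boxed{\;V=\mathop{\rm ext}_{t_1,t_2}\Big\{\frac r{4\lambda}\Big[1-\Big(\frac{1-t_1t_2}{1+t_1t_2}\Big)^{4\lambda/\kappa}\Big]-\frac{2m_1t_2}{1+t_2}-\frac{2m_2t_1}{1+t_1}\Big\}\;}\tag{23}$$
With $R=re^{-4\lambda F}$, its stationarity conditions and mass derivatives are exactly (18), and it vanishes for $m_1=m_2=0$. In the standard gauge $V$ is algebraic for rational $\kappa$, which includes Einstein–Maxwell ($\kappa=1$) and Kaluza–Klein theory ($\kappa=4$). By the implicit function theorem its PN series converges at large separation for all mass ratios. It begins with
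$$\mathcal L^S=\frac{2\kappa m_1m_2}r\Big\{1-\frac{\kappa(m_1+m_2)}r+\frac{\kappa^2}{r^2}\Big[m_1^2+m_2^2+4\Big(1+\frac\lambda\kappa\Big)m_1m_2\Big]-\dots\Big\}.\tag{24}$$
For $\kappa=1$ the first two terms agree with the known 1PN Lagrangian of charged masses [23].

**Neutral masses through 7PN.** The rod averages replace $1/R_{ab}$ in (21) by
$$K_{ab}=\frac14\int_{-1}^1\!\int_{-1}^1\frac{d\xi\,d\xi'}{R_{ab}+J_a\xi+J_b\xi'}.$$
To fix the constants in (20) we take $N=2$ and $r=1$, and write $W=-\sum w_{mn}J_1^mJ_2^n$. Let $P=J_1J_2$, $\Sigma_n=J_1^n+J_2^n$, $W_0=-PK_{12}$ and $F=W_0'$, where a prime denotes the derivative with respect to the separation. Then
$$F=P\big(1+\Sigma_2+\Sigma_4+\tfrac{10}3P^2+\dots\big),\qquad F'=-P(2+4\Sigma_2+\dots).$$
Extremizing $W_0(R)+S$ and adding (20) gives, through eighth order,
$$\begin{aligned}W={}&W_0-2\lambda F^2+\lambda^2\big(\tfrac83F^3+8F^2F'\big)-\tfrac{392}3\lambda^3P^4\\&+4\lambda P^2\big[\beta_1\Sigma_2(1+2\Sigma_2+20\lambda P)+\tfrac23\beta_1P^2+2\beta_2\Sigma_4\big]\\&-2\lambda\beta_3P^3\Sigma_2-2\beta_0\big(P^3\Sigma_2+2P^2\Sigma_4\big).\end{aligned}\tag{25}$$
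The coefficients compare with the literature as follows.

| | from (25) | published value |
|---|---|---|
| $w_{22}$ | $2\lambda$ | $2\lambda$ [13] |
| $w_{33}$ | $\frac23+\frac{40}3\lambda^2$ | $\frac23+\frac{40}3\lambda^2$ [13] |
| $w_{42}$ | $4(1-\beta_1)\lambda$ | $\frac{10}3\lambda$ [13] |
| $w_{62}$ | $4\beta_0+(6-8\beta_1-8\beta_2)\lambda$ | $\frac{40}9\lambda$ [13] |
| $w_{53}$ | $1+2\beta_0+2\beta_3\lambda+(56-80\beta_1)\lambda^2$ | $1+\frac49\lambda+\frac{128}3\lambda^2$ [13] |
| $w_{44}$ | $\frac13(52-56\beta_1)\lambda+\frac{392}3\lambda^3$ | $\frac{1304}9$ at $\lambda=1$ [9,15] |

The first two rows involve no free constant. The other rows give seven conditions on four constants, and all are satisfied by
$$\beta_0=0,\qquad\beta_1=\tfrac16,\qquad\beta_2=\tfrac1{36},\qquad\beta_3=\tfrac29 .\tag{26}$$
In particular, the six-loop coefficient $w_{44}$ is reproduced without being used as input.

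For any number of collinear masses we obtain
$$\boxed{\begin{aligned}W={}&\mathop{\rm ext}_{R_j}\Big\{-\sum_{a<b}J_aJ_bK_{ab}+S(r,R)\Big\}\\&-\sum_{a\ne b}\Big[\frac13J_a^2f_ac_bK_{ab}+\frac{4\lambda}9\frac{J_a^3f_a^2J_b}{R_{ab}^3}\Big]+O(J^{10}).\end{aligned}}\tag{27}$$
The second line is evaluated at the stationary point of the first, with $s_j=r_j/R_j$ in (9) and (10). Together with (2), this is the complete static potential through 7PN. It is finite, and its coefficients are rational functions of the separations.

For two masses the five-loop term is
$$\begin{aligned}\mathcal L^S_{PN_5}=-\frac{G_N^6}{r^6}m_1m_2\Big[&\frac5{16}(m_1^5+m_2^5)+\Big(\frac92+\frac{32}3\lambda\Big)m_1m_2(m_1^3+m_2^3)\\&+\Big(\frac{27}2+\frac{142}3\lambda+48\lambda^2\Big)m_1^2m_2^2(m_1+m_2)\Big].\end{aligned}$$
This agrees with [13], and at $\lambda=1$ it gives the coefficients $5/16$, $91/6$ and $653/6$ of [7,8]. The first two-body term whose gauge dependence lies beyond [13,14] is
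$$\mathcal L^S_{PN_6}\supset\frac{G_N^7}{r^7}m_1^4m_2^4\Big(44+\frac{1760}9\lambda+280\lambda^2+\frac{392}3\lambda^3\Big).$$
At $\lambda=1$ its coefficient is the value $5852/9$ of [9].

## 5 Conclusions

For collinear sources without returning lines, the harmonic gauge-fixing term can be treated exactly. Its whole effect is the relation (11) between harmonic and Weyl separations. This sums the crossing diagrams of General Relativity to all loop orders and gives the complete static potential of an oppositely charged extremal pair. With four local constants it also extends the five-loop two-body result to $N$ collinear masses, arbitrary gauge parameter and 7PN order. An all-order summation of the returning lines in the standard gauge remains open, as do non-collinear configurations and the velocity-dependent terms.
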